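\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\pSub}{\mathsf{\#Sub}}
\newcommand{\pEmb}{\mathsf{\#Emb}}
\newcommand{\pClique}{\mathsf{\#Clique}}
\newcommand{\sharpWone}{\textup{\#W[1]}}
\newcommand{\FPT}{\textup{FPT}}

\title{Complexity of counting subgraphs:\\ one coefficient of a blow-up suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pSub(\cH)$ be the problem of counting the copies of a pattern $H$,
taken from a class $\cH$, in an unrestricted host graph. Curticapean and
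Marx [FOCS 2014] proved a dichotomy for recursively enumerable classes:
the problem is in polynomial time if the vertex-cover number is bounded
on $\cH$, and it is \sharpWone-hard otherwise. We give a short and
self-contained proof of this theorem.

Hardness is shown by one direct reduction from counting $k$-cliques,
which works for every pattern with $\binom k2$ disjoint edges. We replace
each vertex of a $k$-partite host by a clique of size $x$ and count the
copies of $H$ that have an edge between every two parts. The result is a
polynomial in $x$, and its coefficient of $x^k$ is a known nonzero
multiple of the number of $k$-cliques. The only tools are
inclusion-exclusion and univariate interpolation.
\end{abstract}

\section{Introduction}

A pattern that is easy to find in a graph may still be hard to count.
Perfect matchings are the best-known example~\cite{Valiant}, and Flum and
Grohe~\cite{FG} showed that the same happens for small patterns such as
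paths of length $k$, with $k$ as the parameter. To ask which patterns are
responsible for this, one fixes a class $\cH$ of graphs and studies the
problem $\pSub(\cH)$: the input consists of graphs $H\in\cH$ and $G$, and
the output is the number of subgraphs of $G$, induced or not, that are
isomorphic to $H$.

\textbf{Main result.} Curticapean and Marx showed that the answer is
determined by the vertex-cover number, the least number of vertices that
together touch all edges. The purpose of this paper is to give a simpler
proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{th:main}
Suppose that $\FPT\neq\sharpWone$. For every recursively enumerable graph
class $\cH$, these three statements are equivalent:
\begin{enumerate}
\item $\pSub(\cH)$ has a polynomial-time algorithm.
\item $\pSub(\cH)$ is fixed-parameter tractable with parameter $|V(H)|$.
\item The vertex-cover number is bounded on $\cH$.
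\end{enumerate}
\end{theorem}

We prove both the algorithm and the hardness result from first
principles. The further results of \cite{CM}, on bipartite hosts and on
lower bounds for the exponent, are neither used nor reproved here.

\textbf{Earlier proofs.} The difficult part of Theorem~\ref{th:main} is
hardness. The original proof treats classes of unbounded treewidth with
the Excluded Grid Theorem~\cite{RS}. For the remaining classes, it shows
that counting $k$-matchings in bipartite graphs is hard, and then
transfers this to $\pSub(\cH)$ through gadgets whose existence takes
three sections of structural graph theory.

The simplest earlier proof known to us, and the closest to ours, is due
to Curticapean, Dell, and Marx~\cite{CDM}. It has four steps. First,
M\"obius inversion on the partition lattice expresses the number of
copies of $H$ as a linear combination of homomorphism counts from the
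quotients of $H$, and no quotient cancels. Second, each term of such a
combination can be recovered from the whole, using tensor products and
the invertibility of a matrix of homomorphism numbers, which goes back to
Lov\'asz (see~\cite{Lovasz}). Third, a pattern with a large matching has
a quotient of large treewidth. Fourth, counting homomorphisms from graphs
of large treewidth is hard by the theorem of Dalmau and
Jonsson~\cite{DJ}, which again rests on the Excluded Grid Theorem. (One
can avoid that theorem by exhibiting a clique minor in a quotient. The
first two steps remain, as does a reduction that simulates the minor.)

Simpler arguments are also known for special patterns. Curticapean, Dell,
and Husfeldt~\cite{CDH} gave a gadget reduction for counting matchings
modulo odd integers, and Bressan, Goldberg, Meeks, and Roth~\cite{BGMR}
treated matchings in restricted hosts with colorful tensor products. Both
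papers extend their results to hereditary pattern classes, but not to
arbitrary ones.

\textbf{Proof overview.} We want to count the $k$-cliques of a
$k$-partite graph $G$. Replace every vertex of $G$ by a clique on $x$
vertices, which we call a block. By inclusion-exclusion, we can count the
embeddings of $H$ into this graph that place an edge between every two of
the $k$ parts. The count is a polynomial in $x$, to which a block that
receives $m\ge1$ vertices of $H$ contributes the factor
$x(x-1)\cdots(x-m+1)$. This factor is divisible by $x$ exactly once. Our
embeddings occupy at least $k$ blocks, so the coefficient of $x^k$ sees
only those that occupy exactly $k$ blocks, and such blocks form a
$k$-clique of $G$. All cliques contribute the same amount, which is a sum
of terms of equal sign. The sum is not empty if $H$ has $\binom k2$
disjoint edges, since we can spend one of them on each pair of parts.

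The argument has no case distinction on $H$. It does not need treewidth,
minors, Ramsey's theorem, the homomorphism basis, or the hardness of any
problem other than counting cliques.

\textbf{Origin of the ideas.} Inclusion-exclusion over edge colors and
interpolation are standard, and both are used in~\cite{CM}. Two ideas
come from~\cite{CDM}: a matching can be glued into any graph with the
same number of edges, and cancellation can be excluded by comparing
signs. Indeed, the linear coefficients of our falling factorials are the
M\"obius values that occur there. That counts in blow-ups are polynomials
is well known~\cite{HJ,GGN}. Blow-ups by cliques appear in lower bounds
for subgraph problems in~\cite{Marx}, and Seppelt~\cite{Seppelt} relates
such products of the host to edge contractions in the pattern. What is
new, to our knowledge, is that the clique count can be read directly from
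the lowest possible coefficient, for every pattern with a large matching.

Section~\ref{sec:prelim} contains the definitions and the algorithm.
Section~\ref{sec:hard} contains the entire hardness proof.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple, and undirected. We write
$[k]=\{1,\dots,k\}$ and $(x)_m=x(x-1)\cdots(x-m+1)$. The endpoints of a
maximum matching form a vertex cover. Hence a class of unbounded
vertex-cover number contains graphs with arbitrarily large matchings.

A parameterized problem is \emph{fixed-parameter tractable} (FPT) if
instances of size $n$ with parameter $k$ can be solved in time
$f(k)n^{O(1)}$ for a computable $f$. A \emph{parameterized Turing
reduction} is an oracle algorithm with such a running time in which the
parameter of every query is bounded by a computable function of $k$. The
problem $\pClique$ asks for the number of $k$-cliques in a graph, with
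parameter $k$. We call a problem \emph{\sharpWone-hard} if $\pClique$ has
a parameterized Turing reduction to it. As $\pClique$ is complete for
\sharpWone~\cite{FG}, no such problem is FPT unless $\FPT=\sharpWone$.

\begin{definition}
An \emph{embedding} of $H$ into $G$ is an injective map $V(H)\to V(G)$
that sends edges to edges. We denote the number of embeddings by
$\pEmb(H\to G)$, and the number of subgraphs of $G$ isomorphic to $H$ by
$\pSub(H\to G)$.
\end{definition}

Each copy of $H$ in $G$ is the image of one embedding per automorphism of
$H$, so
\begin{equation}\label{eq:aut}
\pEmb(H\to G)=\pEmb(H\to H)\cdot\pSub(H\to G).
\end{equation}

\subsection{Bounded vertex-cover number}

The tractable side of Theorem~\ref{th:main} follows the known approach of
trying all images of a vertex cover~\cite{WW,KLL,CM}. We count the
extensions by expanding a product.

\begin{theorem}\label{th:algo}
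Fix $t\ge0$. Given a graph $H$ of vertex-cover number at most $t$ and a
graph $G$, we can compute $\pSub(H\to G)$ in time polynomial in
$|V(H)|+|V(G)|$.
\end{theorem}

\begin{proof}
By \eqref{eq:aut}, it is enough to count embeddings, once into $G$ and
once into $H$. Let $n=|V(G)|$, and find a vertex cover $C$ of $H$ with
$|C|\le t$ by exhaustive search. For $T\subseteq C$, let $I_T$ consist of
the vertices outside $C$ whose neighborhood is exactly $T$. These sets
partition $V(H)\setminus C$.

We go through the $O(n^t)$ embeddings $g$ of $H[C]$ into $G$ and add up
their numbers of extensions to $H$. Let $W_T$ be the set of vertices of
$G$ outside $g(C)$ that are adjacent to all of $g(T)$. To extend $g$ is
to choose pairwise disjoint sets $A_T\subseteq W_T$ with $|A_T|=|I_T|$,
together with bijections $I_T\to A_T$. The number of extensions is
therefore $\prod_T |I_T|!$ times the coefficient of $\prod_T y_T^{|I_T|}$
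in
\[
\prod_{v\in V(G)\setminus g(C)}\Bigl(1+\sum_{T:\;v\in W_T}y_T\Bigr).
\]
We multiply in one factor at a time. There are at most $2^t$ variables,
so each partial product has at most $(n+1)^{2^t}$ monomials, with
coefficients at most $(2^t+1)^n$. For fixed $t$, this takes polynomial
time.
\end{proof}

\section{Unbounded vertex-cover number}\label{sec:hard}

In this section, we reduce $\pClique$ to $\pSub(\cH)$. We first count
embeddings into a blow-up (Lemma~\ref{lem:blowup}), then identify the
coefficient that counts cliques (Lemma~\ref{lem:coeff}), and finally
compute it with the oracle (Theorem~\ref{th:hard}). Throughout, $H$ is a
graph on $h$ vertices.

\subsection{Blow-ups}

\begin{definition}
For an integer $x\ge1$, the \emph{blow-up} $G\boxtimes K_x$ has vertex
set $V(G)\times[x]$. Two distinct vertices are adjacent if their first
coordinates are equal or adjacent in $G$.

A map $\varphi\colon V(H)\to V(G)$ is a \emph{weak homomorphism} from $H$
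to $G$ if, for every edge $ab$ of $H$, the vertices $\varphi(a)$ and
$\varphi(b)$ are equal or adjacent. Its \emph{weight} is the polynomial
\[
w_\varphi(x)=\prod_{v\in\varphi(V(H))}(x)_{|\varphi^{-1}(v)|}.
\]
\end{definition}

The weight has degree $h$. For $m\ge1$, the lowest-order term of $(x)_m$
is $(-1)^{m-1}(m-1)!\,x$. Thus, if the image of $\varphi$ has $r$
vertices, then
\begin{equation}\label{eq:low}
w_\varphi(x)=(-1)^{h-r}\prod_{v\in\varphi(V(H))}\bigl(|\varphi^{-1}(v)|-1\bigr)!\;\cdot x^r
\;+\;\text{terms of higher degree}.
\end{equation}

\begin{lemma}\label{lem:blowup}
For every integer $x\ge1$, we have
$\pEmb(H\to G\boxtimes K_x)=\sum_\varphi w_\varphi(x)$, where $\varphi$
ranges over the weak homomorphisms from $H$ to $G$.
\end{lemma}

\begin{proof}
Write a map $V(H)\to V(G)\times[x]$ as $a\mapsto(\varphi(a),\lambda(a))$.
It is injective if and only if $\lambda$ is injective on each set
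$\varphi^{-1}(v)$. For a given $\varphi$, this leaves $w_\varphi(x)$
choices of $\lambda$. By the definition of the blow-up, such an injective
map is an embedding if and only if $\varphi$ is a weak homomorphism.
\end{proof}

\subsection{The coefficient of $x^k$}

Let $k\ge2$, and let $G$ be partitioned into independent sets
$V_1,\dots,V_k$. We give each edge between $V_i$ and $V_j$ the
\emph{color} $\{i,j\}$, and let $\Gamma$ be the set of all $\binom k2$
pairs from $[k]$. For $S\subseteq\Gamma$, let $G-S$ be obtained from $G$
by deleting the edges with colors in $S$. For integers $x\ge1$, define
\begin{equation}\label{eq:P}
P_G(x)=\sum_{S\subseteq\Gamma}(-1)^{|S|}\cdot\pEmb\bigl(H\to (G-S)\boxtimes K_x\bigr).
\end{equation}

A map $\psi\colon V(H)\to[k]$ is \emph{pseudocomplete}~\cite{Gupta} if
every pair in $\Gamma$ equals $\{\psi(a),\psi(b)\}$ for some edge $ab$ of
$H$. Such a map is surjective, and it may give the same value to adjacent
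vertices. Let
\begin{equation}\label{eq:c}
c(H,k)=(-1)^{h-k}\sum_{\psi\text{ pseudocomplete}}\;\prod_{i\in[k]}\bigl(|\psi^{-1}(i)|-1\bigr)!\,.
\end{equation}

\begin{lemma}\label{lem:coeff}
The function $P_G$ is a polynomial of degree at most $h$, and its
coefficient of $x^k$ is $c(H,k)$ times the number of $k$-cliques in $G$.
If $H$ has a matching of size $\binom k2$, then $c(H,k)\neq0$.
\end{lemma}

\begin{proof}
A weak homomorphism $\varphi$ from $H$ to $G$ \emph{uses} a color if it
maps some edge of $H$ onto an edge of that color. Call $\varphi$
\emph{full} if it uses every color in $\Gamma$. The weak homomorphisms to
$G-S$ are exactly the weak homomorphisms to $G$ that use no color from
$S$. Hence, when we expand \eqref{eq:P} by Lemma~\ref{lem:blowup}, the
weight $w_\varphi(x)$ is multiplied by $\sum_S(-1)^{|S|}$, where $S$
ranges over the sets of colors not used by $\varphi$. This sum is $1$ if
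$\varphi$ is full and $0$ otherwise. Therefore
\[
P_G(x)=\sum_{\varphi\text{ full}}w_\varphi(x),
\]
which is a polynomial of degree at most $h$.

The image of a full $\varphi$ spans an edge of every color, so it meets
each of $V_1,\dots,V_k$. If it has more than $k$ vertices, then $\varphi$
contributes nothing to the coefficient of $x^k$, by \eqref{eq:low}.
Otherwise, the image is $\{v_1,\dots,v_k\}$ with $v_i\in V_i$. The edge
of color $\{i,j\}$ can then only be $v_iv_j$, so the image is a
$k$-clique.

Now fix any $k$-clique $\{v_1,\dots,v_k\}$ of $G$, with $v_i\in V_i$. The
maps from $V(H)$ into this clique are the maps $a\mapsto v_{\psi(a)}$
with $\psi\colon V(H)\to[k]$. Each of them is a weak homomorphism, and it
is full if and only if $\psi$ is pseudocomplete. By \eqref{eq:low} with
$r=k$, the full ones together contribute exactly $c(H,k)$ to the
coefficient of $x^k$. This proves the first statement.

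Every term of the sum in \eqref{eq:c} is positive, so for the second
statement we only need one pseudocomplete map. Index the $\binom k2$
edges of the matching by $\Gamma$. Send the two endpoints of the edge
with index $\{i,j\}$ to $i$ and $j$, and send all other vertices of $H$
to $1$.
\end{proof}

For example, let $H$ consist of three disjoint edges, let $k=3$, and let
$G$ be a triangle. There are $3!\cdot2^3=48$ full maps, and each sends
two vertices to every corner. Thus $P_G(x)=48x^3(x-1)^3$, in agreement
with $c(H,3)=-48$.

\begin{remark}
It matters that the blocks of the blow-up are cliques. This is what lets
us ignore the edges of $H$ outside the matching, since they may land
inside a block. With independent blocks, $\psi$ would have to be a proper
coloring, and a complete bipartite graph has no proper pseudocomplete
coloring for $k\ge3$.
\end{remark}

\subsection{The reduction}

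\begin{theorem}\label{th:hard}
For every recursively enumerable class $\cH$ of unbounded vertex-cover
number, $\pSub(\cH)$ is \sharpWone-hard.
\end{theorem}

\begin{proof}
Suppose that we want to count the $k$-cliques of an $n$-vertex graph
$G_0$; we may assume that $k\ge2$. Enumerate $\cH$ until a graph $H$ with
a matching of size $\binom k2$ appears, and compute $\pEmb(H\to H)$ and
$c(H,k)$ by brute force. Both $h=|V(H)|$ and the time spent so far are
bounded by a computable function of $k$.

Let $G$ be the graph with parts $V_i=V(G_0)\times\{i\}$ for $i\in[k]$, in
which $(u,i)$ and $(v,j)$ are adjacent if $i\ne j$ and $uv\in E(G_0)$.
The $k$-cliques of $G$ correspond to the ordered $k$-cliques of $G_0$.
Using \eqref{eq:aut}, \eqref{eq:P}, and the oracle, evaluate $P_G(x)$ at
$x=1,\dots,h+1$, and interpolate $P_G$. By Lemma~\ref{lem:coeff},
dividing its coefficient of $x^k$ by the nonzero number $k!\cdot c(H,k)$
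gives the number of $k$-cliques in $G_0$.

We made $2^{\binom k2}(h+1)$ queries, each with the pattern $H\in\cH$ and
a host on at most $k(h+1)n$ vertices. The remaining arithmetic takes time
polynomial in the total length of the answers and in $h$. This is a
parameterized Turing reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statement 1 trivially implies statement 2. As $\FPT\ne\sharpWone$,
statement 2 implies statement 3 by Theorem~\ref{th:hard}. Statement 3
implies statement 1 by Theorem~\ref{th:algo}.
\end{proof}

\end{document}
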